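\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{predl}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\D}{\mathbf D}
\newcommand{\DD}{\mathcal D}
\newcommand{\Cech}{\check C}
\newcommand{\Gb}{\overline G}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\QGr}{QGr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{A short proof of Elagin's theorem on exceptional collections on log
Del Pezzo surfaces with one singular point}
\author{Claude}
\date{Autonomous unpublished manuscript}
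\maketitle

\section{Introduction.}

A full exceptional collection describes a derived category by means of
finitely many objects. Write $\Ext^\bullet(E,F)=\oplus_p\Hom(E,F[p])$.
Objects $E_1,\ldots,E_m$ of a $\C$-linear triangulated category form an
\emph{exceptional collection} when $\Ext^\bullet(E_i,E_i)=\C$ for every $i$
and $\Ext^\bullet(E_i,E_k)=0$ for $i>k$. The collection is \emph{full} when
no proper strictly full triangulated subcategory contains it.

Such collections are known on smooth Del Pezzo surfaces~\cite{KO} and on
projective toric orbifolds~\cite{Ka}. A.\,Elagin~\cite{El} found them on a
series of singular non-toric surfaces, the general hypersurfaces $X$ of
degree $4n-2$ in $\P(1,2,2n-1,4n-3)$, $n\ge 2$. In suitable coordinates
$X=\Proj A$, where
$$A=\C[x_0,x_1,x_2,x_3]/(x_0x_3+x_1^{2n-1}+x_2^2),$$
and the only singular point of $X$ is $P=(0{:}0{:}0{:}1)$. The surface is
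regarded as the stack $[(\Spec A\setminus\{0\})/\C^*]$. Coherent sheaves on
this stack form the category $\qgr(A)$ of finitely generated graded
$A$-modules modulo finite-dimensional ones. Put
$$\chi_k=\bigl(A/(x_0,x_1,x_2)\bigr)(k),\quad
G_k=(x_0,x_1^{n-1},x_2)(k),\quad H_k=(x_0,x_1,x_2)(k).$$
Elagin's theorem~\cite[theorems 3.1, 3.4]{El} says that
\begin{gather}
(A,\ldots,A(2n-2),G_{2n-1},A(2n-1),G_{2n},A(2n),
\chi_{2n},\chi_{2n-1},\ldots,\chi_5),\label{ec1}\\
(A,\ldots,A(2n-1),G_{2n},A(2n),H_{2n+1},
\chi_{2n},\chi_{2n-1},\ldots,\chi_5)\label{ec2}
\end{gather}
\emph{are full exceptional collections in $\D^b(\qgr(A))$.}

We give a short proof of this theorem for both collections and all $n\ge2$
(theorems~\ref{exc} and~\ref{full}; for $n=2$ the list of the $\chi_j$ is
empty). In~\cite{El} the collection~(\ref{ec2}) is shown to be exceptional
for $n>2$, and the exceptionality of~(\ref{ec1}) is stated without proof.

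The original proof of exceptionality goes through a duality theorem, the
nonvanishing of several Yoneda products, an induction on iterated mutations,
and a six-step computation of $\Ext^\bullet(G_{2n},G_{2n})$
\cite[lemmas 2.8, 2.9, 3.2, 3.3]{El}. We need none of these. The reason is
that the groups $\Ext^\bullet(\chi_j,F)$ can be read off from a free
resolution of $F$ near $P$, and near $P$ the ideals $G_k$ and $H_k$ have two
generators and one relation. The result is a table with three rows, and
exceptionality comes down to comparing its entries modulo $4n-3$.

For fullness we observe that $G_0/(x_0)$ is the conductor of the cuspidal
curve $\{x_0=0\}$. Therefore the parameter $t$ of the normalization acts on
it. This gives one exact sequence, which shows that the category generated
by~(\ref{ec1}) is stable under the twist by $-1$, and which also relates
(\ref{ec1}) to~(\ref{ec2}). It replaces the construction of all $4n-3$
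objects $\chi_j$ and the final mutation argument of~\cite{El}.

Several ingredients are taken over from~\cite{El}: the objects themselves,
the filtration in lemma~\ref{seq}a, the use of the Koszul complex of
$(x_0,x_1)$ to produce new twists of $A$, the localization at $x_3$, and the
plan of deducing fullness from the twists of $A$. We prove what we use of
them. Apart from general homological algebra, we assume only the Koszul
resolution and the \v Cech cohomology of a polynomial ring.

Later work gives the existence of \emph{some} full exceptional collection in
greater generality. By the special McKay correspondence of A.\,Ishii and
K.\,Ueda~\cite{IU}, there is one on the canonical stack of any log Del Pezzo
surface, see~\cite[remark 4.3]{GR}. Explicit collections for other series of
surfaces are obtained in this way in~\cite{GR,GS}. Counting weights in local
Koszul resolutions, as we do, is also the method of~\cite[sect.~3]{IU} for
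sheaves supported at the singular point. In another direction, a theorem of
D.\,Orlov~\cite{Or} identifies the orthogonal to $A,\ldots,A(2n)$ with the
graded singularity category of $A$. These results do not concern the
particular collections~(\ref{ec1}) and~(\ref{ec2}), and we do not use them.

\section{The basic objects and their properties.}

Throughout, $n\ge2$, the variables $x_0,x_1,x_2,x_3$ have degrees
$1$, $2$, $2n-1$, $N=4n-3$, and $\equiv$ denotes congruence modulo $N$.
Twists are defined by $M(k)_i=M_{k+i}$.

\subsection{Three descriptions of the algebra $A$.}
\label{algebra}

\begin{itemize}
\item[(i)] $A$ is a free module over $S=\C[x_0,x_1,x_3]$ with basis $1,x_2$.
\item[(ii)] The localization $R=A[x_3^{-1}]$ equals $\C[x_1,x_2,x_3^{\pm1}]$,
with $x_0=-(x_1^{2n-1}+x_2^2)/x_3$.
\item[(iii)] The substitution $x_1=-t^2$, $x_2=t^{2n-1}$, where $\deg t=1$,
identifies $A/(x_0)$ with the subalgebra $\C[t^2,t^{2n-1},x_3]$ of
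$\C[t,x_3]$.
\end{itemize}
The first two are clear from the equation. The map in (iii) is injective by
(i), since $1$ and $t^{2n-1}$ are linearly independent over $\C[t^2,x_3]$.

\subsection{Exact sequences for the basic modules.}

For $0\le r\le n-1$ let $I_r=(x_0,x_1^r,x_2)\subset A$, so that
$A/I_r=\C[x_1,x_3]/(x_1^r)$. Then
$$A(k)=I_0(k),\qquad H_k=I_1(k),\qquad G_k=I_{n-1}(k),\qquad
\chi_k=\C[x_3](k).$$
Multiplication by $x_3$ is an isomorphism $\chi_k\cong\chi_{k+N}$ in
$\qgr(A)$. Denote by $\Gb_k$ the cokernel of the embedding
$x_0\colon A(k-1)\to G_k$.

\begin{lemma}\label{seq}
\
\begin{itemize}
\item[(a)] For $r\ge1$ the module $A(k)/I_r(k)$ has a filtration with
quotients $\chi_k,\chi_{k-2},\ldots,\chi_{k-2r+2}$.
\item[(b)] There are exact sequences
\begin{gather}
0\to A(k-3)\to A(k-1)\oplus A(k-2)\to H_k\to\chi_{k-2n+1}\to0,\label{kos}\\
0\to\Gb_{2n-1}\to\Gb_{2n}\to\chi_2\to0.\label{cond}
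\end{gather}
\end{itemize}
\end{lemma}

\begin{proof}
(a) Filter $\C[x_1,x_3]/(x_1^r)$ by the powers of $x_1$.

(b) By (i), the sequence $x_0,x_1$ is regular and
$I_1/(x_0,x_1)=x_2\C[x_3]\cong\chi_{-2n+1}$. The Koszul resolution of the
ideal $(x_0,x_1)$ now gives~(\ref{kos}).

By (iii), $\Gb_0$ is the ideal of $\C[t^2,t^{2n-1},x_3]$ generated by
$t^{2n-2}$ and $t^{2n-1}$. Thus $\Gb_0=t^{2n-2}\C[t,x_3]$. Multiplication by
$t$ embeds $\Gb_{-1}$ into $\Gb_0$ with cokernel
$t^{2n-2}\C[x_3]\cong\chi_{-2n+2}$. Twisting by $2n$ gives~(\ref{cond}).
\end{proof}

\subsection{Computation of $\Ext$ groups.}

As usual, we compute $\Ext$ groups in the category $\QGr(A)$ of all graded
modules modulo torsion modules, see~\cite{AZ}. For a graded module $M$ let
$$\Cech(M)=\Bigl(\bigoplus_i M[x_i^{-1}]\to
\bigoplus_{i<l}M[(x_ix_l)^{-1}]\to M[(x_0x_1x_3)^{-1}]\Bigr),
\qquad i,l\in\{0,1,3\},$$
be its \v Cech complex, placed in degrees $0,1,2$. For the polynomial ring
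$S$ this complex has $H^0=S$ and $H^1=0$, while the monomials
$x_0^ax_1^bx_3^c$ with $a,b,c<0$ form a basis of $H^2$
\cite[proof of theorem III.5.1]{Ha}. Put $K=R/(x_1,x_2)=\C[x_3^{\pm1}]$.

\begin{lemma}\label{cech}
For a finitely generated graded $A$-module $M$ we have
$$\Ext^p(A,M)=H^p(\Cech(M))_0,\qquad
\Ext^p(\chi_j,M)=\Tor^R_{2-p}(K,M[x_3^{-1}])_{2n+1-j}.$$
The spaces $\Ext^\bullet(A,M)$ and $\Ext^\bullet(\chi_j,M)$ are
finite-dimensional.
\end{lemma}

\begin{proof}
The augmented complex $0\to M\to\Cech(M)$ becomes exact after inverting any
of $x_0,x_1,x_3$. Since $x_2^2\in(x_0,x_1)$, its cohomology is torsion, so
$\Cech(M)$ is a resolution of $M$ in $\QGr(A)$. For a monomial $y\ne1$ the
localization functor $\QGr(A)\to\Gr(A[y^{-1}])$ to graded
$A[y^{-1}]$-modules is exact, and so is its right adjoint, the restriction
of scalars. Hence
$$\Ext^p(L,M[y^{-1}])=\Ext^p_{\Gr(A[y^{-1}])}(L[y^{-1}],M[y^{-1}]).$$
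For $L=A$ this is $M[y^{-1}]_0$ if $p=0$ and zero otherwise, which gives the
first formula. For $L=\chi_j$ it is zero whenever $x_0$ or $x_1$ divides
$y$. Only the summand $M'=M[x_3^{-1}]$ of $\Cech(M)$ remains, and
$\Ext^p(\chi_j,M)=\Ext^p_{\Gr(R)}(K(j),M')$. By the Koszul resolution of $K$,
these groups are the cohomology of
$$M'_{-j}\xrightarrow{(x_1,\,x_2)}M'_{2-j}\oplus M'_{2n-1-j}
\xrightarrow{(x_2,\,-x_1)}M'_{2n+1-j}.$$
The same complex computes the stated $\Tor$ groups.

The $\Tor$ modules are finitely generated over $K$, so their homogeneous
components are finite-dimensional. For $H^p(\Cech(M))$ this follows from the
case of $S$, by taking a finite free resolution of $M$ over $S$.
\end{proof}

\begin{predl}\label{Ext}
\
\begin{itemize}
\item[(a)] Let $0\le i-k\le2n$ and $0\le r\le n-1$. Then
$\Ext^\bullet(A(i),I_r(k))=0$, with the single exception
$\Ext^\bullet(A(i),A(i))=\C$.
\item[(b)] The dimension of $\Ext^p(\chi_j,F)$ is the number of entries
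congruent to $j$ in row $F$ and column $p$ of the table below. It is zero
for $p\ne0,1,2$.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c}
F & p=0 & p=1 & p=2\\ \hline
A(k) & & & k+2n+1\\
I_r(k),\ r\ge1 & & k-2r+2 & k+2,\ \ k+2n+1-2r\\
\chi_k & k & k+2,\ \ k+2n-1 & k+2n+1
\end{array}
$$
\end{itemize}
\end{predl}

\begin{proof}
(a) We need the components of degrees $-2n,\ldots,0$ in the cohomology of
$\Cech(I_r)$. By (i), $\Cech(A)=\Cech(S)\oplus x_2\Cech(S)$. So $H^0=A$,
$H^1=0$, and $H^2$ lies in degrees at most $(2n-1)-(1+2+N)=-2n-1$. In our
range only the constants remain, which settles the case $r=0$.

For $r\ge1$ the complex $\Cech(A/I_r)$ has the single nonzero term
$\C[x_1,x_3^{\pm1}]/(x_1^r)$. A nonzero monomial in it with a negative power
of $x_3$ has degree at most $2(n-2)-N=-2n-1$, so again only the constants
remain. Thus $\Cech(A)\to\Cech(A/I_r)$ is a quasi-isomorphism in our range,
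and its kernel $\Cech(I_r)$ is acyclic there.

(b) By (ii), $I_rR=(x_1^r,x_2)$. So the localizations of the three modules
have the free resolutions
\begin{align*}
A(k):&\quad R(k),\\
I_r(k):&\quad R(k-2r-2n+1)\to R(k-2n+1)\oplus R(k-2r),\\
\chi_k:&\quad R(k-2n-1)\to R(k-2n+1)\oplus R(k-2)\to R(k).
\end{align*}
The differentials vanish after tensoring with $K$. By lemma~\ref{cech}, a
summand $R(m)$ in homological degree $2-p$ contributes $K_{m+2n+1-j}$ to
$\Ext^p(\chi_j,F)$. This space is $\C$ if $j\equiv m+2n+1$ and zero
otherwise. The table lists the numbers $m+2n+1$.
\end{proof}

\section{Exceptionality and fullness of the collections.}

\begin{theorem}\label{exc}
For every $n\ge2$ the collections~(\ref{ec1}) and~(\ref{ec2}) are
exceptional.
\end{theorem}

\begin{proof}
Let $E$ and $F$ belong to one of the collections, with $F=E$ or $F$ to the
left of $E$. We must show that $\Ext^\bullet(E,F)$ is $\C$ in the first case
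and zero in the second. By the \emph{entries} of $F$ we mean the numbers in
its row of the table.

\smallskip
1. $E=A(i)$. Then $F$ is $A(k)$ or $G_k$ with $0\le k\le i\le 2n$, and
proposition~\ref{Ext}a applies.

\smallskip
2. $E=\chi_j$, where $5\le j\le2n$. No integer in $[3,4n+1]$ other than $j$
is congruent to $j$. The entries of $A,\ldots,A(2n)$, $G_{2n-1}$, $G_{2n}$,
$H_{2n+1}$ lie in $\{3,4\}\cup[2n+1,4n+1]$, so they contribute nothing. The
entries of $\chi_k$ with $j\le k\le 2n$ lie in $[k,4n+1]$, and $j$ occurs
among them only for $k=j$, in the column $p=0$.

\smallskip
3. $E=I_r(i)$ is one of $G_{2n-1},G_{2n},H_{2n+1}$, and
$(E,F)\ne(H_{2n+1},A)$. Then $F$ is $A(k)$ with $i-2n\le k<i$, or $G_{i-1}$,
or $E$. In each case $\Ext^\bullet(A(i),F)=0$ by proposition~\ref{Ext}a,
whence
$$\Ext^p(E,F)=\Ext^{p+1}(A(i)/E,F).$$
By lemma~\ref{seq}a, $A(i)/E$ is filtered by the $\chi_j$ with
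$j=i,i-2,\ldots,i-2r+2$. These indices lie in $[i-2n+4,i]$. Since
$[i-2n+4,i+2n]$ consists of exactly $N$ integers, the indices are distinct
modulo $N$, and none is congruent to an element of $J=[i+1,i+2n]$.
\begin{itemize}
\item The entry $k+2n+1$ of $A(k)$ lies in $J$. So $\Ext^\bullet(E,A(k))=0$.
\item The entries of $G_{i-1}$ are $i+1$, $i+2$ and $i-2n+3\equiv i+2n$. So
$\Ext^\bullet(E,G_{i-1})=0$.
\item The entries $i+2$ and $i+2n+1-2r$ of $E$ lie in $J$. The remaining
entry $i-2r+2$, in the column $p=1$, matches exactly one index $j$. So
$\Ext^\bullet(A(i)/E,E)$ is $\C$ in degree $1$, and $\Ext^\bullet(E,E)=\C$.
\end{itemize}

4. $(E,F)=(H_{2n+1},A)$. By~(\ref{kos}), $H_{2n+1}$ lies in the triangulated
subcategory generated by $A(2n-2)$, $A(2n-1)$, $A(2n)$ and $\chi_2$. The
functor $\Ext^\bullet(\cdot,A)$ vanishes on the first three objects by
proposition~\ref{Ext}a. It vanishes on $\chi_2$ by proposition~\ref{Ext}b,
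because $2\not\equiv2n+1$.
\end{proof}

\begin{theorem}\label{full}
For every $n\ge2$ the collections~(\ref{ec1}) and~(\ref{ec2}) generate
$\D^b(\qgr(A))$.
\end{theorem}

\begin{proof}
Denote by $\DD$ the triangulated subcategory generated by~(\ref{ec1}). By
lemma~\ref{seq}a, the modules $A(2n-1)/G_{2n-1}$ and $A(2n)/G_{2n}$ are
filtered by $\chi_3,\chi_5,\ldots,\chi_{2n-1}$ and by
$\chi_4,\chi_6,\ldots,\chi_{2n}$ respectively. So $\DD$ is also generated by
\begin{equation}
A,A(1),\ldots,A(2n),\quad\chi_3,\chi_4,\ldots,\chi_{2n}.\label{gens}
\end{equation}
Twisting this list by $-1$ produces only two new objects, $\chi_2$ and
$A(-1)$. Since $\DD$ contains $\Gb_{2n-1}$ and $\Gb_{2n}$, it contains
$\chi_2$ by~(\ref{cond}). Hence it contains $H_2=\ker(A(2)\to\chi_2)$. As
$\chi_{3-2n}\cong\chi_{2n}$, the sequence~(\ref{kos}) for $k=2$ reads
$$0\to A(-1)\to A(1)\oplus A\to H_2\to\chi_{2n}\to0,$$
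and so $A(-1)\in\DD$. Thus $\DD(-1)\subset\DD$. In particular,
$A(-k)\in\DD$ for all $k\ge0$.

The rest is standard. By lemma~\ref{cech} and~(\ref{gens}), the space
$\Ext^\bullet(E,Y)$ is finite-dimensional for all $E\in\DD$ and
$Y\in\D^b(\qgr(A))$. Given $Y$, replace it by the cone of the evaluation map
$\Ext^\bullet(E,Y)\otimes E\to Y$, successively for the objects $E$
of~(\ref{ec1}) from right to left. Since the collection is exceptional, we
get a triangle $Y'\to Y\to Z$ with $Y'\in\DD$ and $\Ext^\bullet(\DD,Z)=0$
(see~\cite{Bo}). Suppose $Z\ne0$, and let $M=H^m(Z)$ be its lowest nonzero
cohomology. Then
$$\Hom(A(-k),M)=\Hom(A(-k),Z[m])=0\quad\text{for all }k\ge0.$$
But in $\qgr(A)$ the object $M\cong M_{\ge0}$ is a quotient of a finite sum
of objects $A(-k)$ with $k\ge0$, so $M=0$, a contradiction. Hence $Z=0$ and
$Y\in\DD$, that is, (\ref{ec1}) is full.

Finally, the subcategory generated by~(\ref{ec2}) contains $\Gb_{2n}$, and
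it contains $\chi_2$ by~(\ref{kos}) with $k=2n+1$. By~(\ref{cond}) it
contains $\Gb_{2n-1}=G_{2n-1}/A(2n-2)$, and therefore $G_{2n-1}$. So it
contains the whole collection~(\ref{ec1}), and (\ref{ec2}) is full as well.
\end{proof}

\begin{thebibliography}{GR}

\bibitem[AZ]{AZ} M.\,Artin, J.\,J.\,Zhang, Noncommutative projective schemes,
\emph{Adv. Math.} 109 (1994), 228--287.

\bibitem[Bo]{Bo} A.\,Bondal, Representations of associative algebras and
coherent sheaves, \emph{Math. USSR-Izv.} 34 (1990), 23--42.

\bibitem[El]{El} A.\,Elagin, On exceptional collections on some log Del Pezzo
surfaces with one singular point, arXiv:0809.5146 (our numbering refers to
this version); journal version: \emph{Math. Notes} 82 (2007), 33--46.

\bibitem[GS]{GS} A.\,J.\,Gomez Saltachin, Derived categories of log del Pezzo
surfaces with $\frac13(1,1)$ singularities, arXiv:2606.18238.

\bibitem[GR]{GR} G.\,Gugiatti, F.\,Rota, Full exceptional collections for
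anticanonical log del Pezzo surfaces, \emph{Int. Math. Res. Not.} 2023,
no.~21, 18803--18855.

\bibitem[Ha]{Ha} R.\,Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem[IU]{IU} A.\,Ishii, K.\,Ueda, The special McKay correspondence and
exceptional collections, \emph{Tohoku Math. J.} 67 (2015), 585--609.

\bibitem[Ka]{Ka} Y.\,Kawamata, Derived categories of toric varieties,
\emph{Michigan Math. J.} 54 (2006), 517--535.

\bibitem[KO]{KO} S.\,Kuleshov, D.\,Orlov, Exceptional sheaves on Del Pezzo
surfaces, \emph{Russian Acad. Sci. Izv. Math.} 44 (1995), 479--513.

\bibitem[Or]{Or} D.\,Orlov, Derived categories of coherent sheaves and
triangulated categories of singularities, arXiv:math/0503632.

\end{thebibliography}

\end{document}
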